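\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof that bi-orderability is not a profinite property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a shift and a diagonal operator, we construct two $3$-generator residually finite solvable groups with the same finite quotients. One is bi-orderable, and the other has a generalized torsion element. This gives a short proof of the theorems of Jang and Kim that neither property is profinite, and extends both theorems to solvable groups.
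\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

How much of a finitely generated residually finite group can be seen in its finite quotients? For certain arithmetic Kleinian groups, the finite quotients determine the isomorphism type \cite{BMRS}. In general they do not, even for solvable groups. Baumslag gave virtually cyclic examples \cite{Baumslag}, Pickel gave metabelian ones \cite{Pickel}, and Nikolov and Segal found uncountably many solvable groups that share their finite quotients \cite{NS}.

A property is called \emph{profinite} if, among finitely generated residually finite groups, it depends only on the profinite completion. Many natural properties fail this test, including property (T) \cite{Aka}, amenability \cite{KS} and left-orderability \cite{Bridson}. Recent additions to the list are co-Hopfianity \cite{BJ}, the vanishing of stable commutator length \cite{FF} and linearity \cite{Jang}. Answering a question of Piwek and Wykowski, Jang and Kim showed that bi-orderability fails it as well \cite{JK}. We give a new proof of their theorem, which also yields solvable examples.

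\begin{thm}[Corollary \ref{cor:BO}] \label{thm:introBO}
Bi-orderability fails to be a profinite property, even within the class of solvable groups.
\end{thm}

The proof in \cite{JK} rests on Bridson's form \cite{Bridson} of the Platonov--Tavgen criterion for fiber products \cite{PT}. It needs a finitely presented left-orderable group that has no non-trivial finite quotients, has vanishing second homology, and contains a suitable subgroup that is not bi-orderable. Such a group is obtained from Higman's group, using theorems of Rivas and Triestino \cite{RT}, Bludov and Glass \cite{BG}, and Levitt \cite{Levitt}. The fiber product is then ordered by means of the Reidemeister--Schreier method and the Magnus expansion.

None of these ingredients appears in our proof. The only theorem it quotes is that the finite quotients of a finitely generated group determine its profinite completion.

Here is the idea. Let $R$ be the ring of rational numbers with denominator prime to $3$, and let $X$ be $\ZZ$ or $\ZZ+\frac12$. The wreath product $\ZZ\wr\ZZ=\langle a,t\rangle$ acts on $\bigoplus_{x\in X}Re_x$ by
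\[
t\cdot e_x=e_{x+1},\qquad a\cdot e_x=(9x^2-1)\,e_x,
\]
and our two groups are the resulting semidirect products. On $\ZZ+\frac12$, every multiplier $9x^2-1$ is positive, so the lexicographic order is preserved. On $\ZZ$, the multiplier at $0$ is $-1$, so $e_0$ is conjugate to its inverse. Finite quotients miss this difference. They see $R$ only modulo a power $q$ of $3$, and translation by $q/2$ carries $\ZZ$ to $\ZZ+\frac12$ without changing the multipliers modulo $q$.

The same pair recovers the other non-invariance theorem of \cite{JK}.

\begin{thm}[Corollary \ref{cor:GT}] \label{thm:introGT}
Having a generalized torsion element fails to be a profinite property, even within the class of solvable groups.
\end{thm}

Two earlier ideas enter the construction. The shape of the groups, and the reason they are finitely generated, come from an example of P.~Hall \cite{Hall}. There $\ZZ\wr\ZZ$ acts on a rational vector space by a shift and by a diagonal map whose entries run through the primes, and the resulting group is not residually finite. Forming split extensions from modules with the same finite images is the method of Nikolov and Segal \cite{NS}, who also match their modules by a symmetry that depends on the finite quotient. What is added here is the choice of ring, multipliers and index sets, which makes a sign invisible in finite quotients.

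Section~\ref{sec:prelim} collects definitions and standard facts. In Section~\ref{sec:construction} we build the two groups and compare their finite quotients, and in Section~\ref{sec:main} we deduce Theorems~\ref{thm:introBO} and~\ref{thm:introGT}. Section~\ref{sec:fiber}, which is not needed for these theorems, shortens the proof of the fiber product theorem of \cite{JK}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Orderable groups}

\begin{defn}
A group is \emph{left-orderable} if it has a total order invariant under left multiplication, and \emph{bi-orderable} if it has one invariant under multiplication on both sides. A \emph{positive cone} in a group $G$ is a subset $C$, closed under products, such that $G=C\sqcup C^{-1}\sqcup\{1\}$.
\end{defn}

Orders and cones correspond through the rule that $g<h$ when $g^{-1}h\in C$. In particular, $G$ is bi-orderable exactly when it has a positive cone invariant under conjugation.

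An element $g\neq1$ is a \emph{generalized torsion element} if some non-empty product of conjugates of $g$ is trivial. A bi-orderable group has no such element, since any such product lies in whichever of $C$ and $C^{-1}$ contains $g$.

\subsection{Profinite completion and profinite properties}

The \emph{profinite completion} $\widehat G$ is the inverse limit of the finite quotients of $G$. The group $G$ is \emph{residually finite} if each non-trivial element survives in some finite quotient.

\begin{defn}
A property is \emph{profinite} if, whenever $G$ and $H$ are finitely generated residually finite groups with $\widehat G\cong\widehat H$, either both have the property or neither does.
\end{defn}

\begin{fact}[\cite{DFPR}] \label{fact:DFPR}
If two finitely generated groups have the same finite quotients up to isomorphism, then their profinite completions are isomorphic.
\end{fact}

\subsection{Semidirect products}

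The next two lemmas are standard, and we include their proofs.

\begin{lem} \label{lem:semidirect}
Let $G=M\rtimes B$.
\begin{enumerate}
\item If $B$ is bi-orderable and $M$ has a positive cone invariant under conjugation by $G$, then $G$ is bi-orderable.
\item If $B$ is residually finite, $M$ is abelian, and the $B$-invariant subgroups of finite index in $M$ intersect trivially, then $G$ is residually finite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The union of the given cone with the preimage in $G$ of a conjugation-invariant positive cone of $B$ is a conjugation-invariant positive cone of $G$.

(2) An element outside $M$ survives in $B$, and hence in a finite quotient of $B$. A non-trivial element of $M$ lies outside some $B$-invariant subgroup $L$ of finite index, so it survives under the natural map from $G$ to the finite group $(M/L)\rtimes\Aut(M/L)$.
\end{proof}

Throughout, $W$ denotes the torsion-free metabelian group
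\[
W=\ZZ\wr\ZZ=\langle a,t \mid [a,t^{-n}at^{n}]=1 \ \ (n\in\ZZ)\rangle\cong\ZZ[t,t^{-1}]\rtimes\langle t\rangle .
\]

\begin{lem} \label{lem:W}
The group $W$ is bi-orderable and residually finite.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:semidirect}. The Laurent polynomials with positive leading coefficient form a $t$-invariant positive cone. The ideals $(q,t^q-1)$, for $q\geq1$, have finite index. A non-zero Laurent polynomial lies outside $(q,t^q-1)$ once $q$ exceeds the absolute values of its coefficients and the differences of its exponents.
\end{proof}

\section{The construction of two groups with the same finite quotients} \label{sec:construction}

Put
\[
R=\{u/v : u,v\in\ZZ,\ 3\nmid v\}\subset\QQ,\qquad f(x)=9x^2-1 .
\]
A fraction whose numerator and denominator are both prime to $3$ is a unit of $R$. In particular, $f(x)$ is a unit for every $x\in R$. If $q$ is a power of $3$, then $R/qR\cong\ZZ/q\ZZ$. Moreover,
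\begin{equation} \label{eq:cong}
f(x+h)-f(x)=9h(2x+h)\in hR \qquad (x,h\in R).
\end{equation}

Consider the subsets $X_0=\ZZ$ and $X_1=\ZZ+\frac12$ of $R$. For $i=0,1$, let $M_i$ be the free $R$-module with basis $\{e_x : x\in X_i\}$, and define $R$-linear automorphisms of $M_i$ by
\begin{equation} \label{eq:action}
t\cdot e_x=e_{x+1},\qquad a\cdot e_x=f(x)\,e_x .
\end{equation}
Then
\begin{equation} \label{eq:diag}
t^{-n}at^{n}\cdot e_x=f(x+n)\,e_x \qquad (n\in\ZZ).
\end{equation}
Diagonal maps commute, so \eqref{eq:action} defines an action of $W$. We set
\[
G_i=M_i\rtimes W .
\]
Being an extension of a torsion-free abelian group by $W$, the group $G_i$ is torsion-free and solvable of derived length at most $3$. The goal of this section is the following theorem.

\begin{thm} \label{thm:pair}
The groups $G_0$ and $G_1$ are generated by three elements, are residually finite, and satisfy $\widehat{G_0}\cong\widehat{G_1}$.
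\end{thm}

Each of the three assertions has its own lemma.

\begin{lem} \label{lem:fg}
For any $y\in X_i$, the group $G_i$ is generated by $a$, $t$ and $e_y$.
\end{lem}

\begin{proof}
Let $S\subset R$ be the subring generated by the numbers $f(x)^{\pm1}$ with $x\in X_i$. By \eqref{eq:diag}, each of these numbers is the scalar by which some element of $W$ acts on $Re_y$. Taking products and sums, we see that $\langle a,t,e_y\rangle$ contains $Se_y$. Conjugating by powers of $t$, it contains $Se_x$ for every $x\in X_i$. It remains to show that $S=R$, that is, that $1/p\in S$ for each prime $p\neq3$.

Let $i=0$. Writing $p=3n\pm1$, we see that $p$ divides the integer $f(n)=(3n-1)(3n+1)$. So $1/p$ is an integer multiple of $f(n)^{-1}\in S$.

Let $i=1$. Since $f(\frac12)=\frac54$, we have $\frac12=2f(\frac12)-2\in S$. A prime $p>3$ has the form $6n+1$ or $6n+5$, so it divides the integer $4f(n+\frac12)=(6n+1)(6n+5)$. So $1/p$ is an integer multiple of $\frac14f(n+\frac12)^{-1}\in S$.
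\end{proof}

\begin{lem} \label{lem:rf}
The group $G_i$ is residually finite.
\end{lem}

\begin{proof}
Let $q$ be a power of $3$. Reducing coefficients modulo $qR$ and indices modulo $q\ZZ$ gives a homomorphism
\[
\rho_q\colon M_i\longrightarrow\bigoplus_{c\in X_i/q\ZZ}(R/qR)\,e_c
\]
to a finite group. By \eqref{eq:cong}, the class of $f(x)$ in $R/qR$ depends only on $x+q\ZZ$. Hence \eqref{eq:action} also defines an action of $W$ on the target, and $\ker\rho_q$ is $W$-invariant.

Take $0\neq v\in M_i$. For large $q$, the finitely many indices occurring in $v$ are distinct modulo $q\ZZ$, and the non-zero coefficients of $v$ lie outside $qR$. Then $\rho_q(v)\neq0$. Lemmas~\ref{lem:semidirect}(2) and~\ref{lem:W} finish the proof.
\end{proof}

\begin{lem} \label{lem:mod}
For every integer $m\geq1$, we have $G_0/mM_0\cong G_1/mM_1$.
\end{lem}

\begin{proof}
Let $q\geq1$ be the largest power of $3$ dividing $m$, and put $h=q/2$. Since $q$ is odd, $X_0+h=X_1$. Since $2$ and $m/q$ are units of $R$, we have $hR=mR$. The $R$-linear isomorphism
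\[
M_0\longrightarrow M_1,\qquad e_x\longmapsto e_{x+h},
\]
commutes with $t$, and by \eqref{eq:cong} it commutes with $a$ modulo $mM_1$. Thus $M_0/mM_0$ and $M_1/mM_1$ are isomorphic $W$-modules. As $G_i/mM_i=(M_i/mM_i)\rtimes W$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
The first two assertions are Lemmas~\ref{lem:fg} and~\ref{lem:rf}. The elements of $mM_i$ are $m$-th powers in $G_i$, so every homomorphism from $G_i$ to a group of order $m$ factors through $G_i/mM_i$. By Lemma~\ref{lem:mod}, the groups $G_0$ and $G_1$ therefore have the same quotients of each finite order $m$. Now apply Fact~\ref{fact:DFPR}.
\end{proof}

\section{Proof of the main results} \label{sec:main}

The two groups are told apart by the signs of the multipliers.

\begin{lem} \label{lem:sign}
The group $G_1$ is bi-orderable, and $e_0$ is a generalized torsion element of $G_0$.
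\end{lem}

\begin{proof}
Let $C\subset M_1$ consist of the non-zero vectors whose coefficient at the largest index occurring is a positive rational number. This is a positive cone, and it is preserved by $t^{\pm1}$. For $x\in X_1$ we have $|x|\geq\frac12$, and so $f(x)\geq\frac54>0$. Hence $a^{\pm1}$ preserves $C$ too. As $M_1$ is abelian, $C$ is invariant under conjugation by all of $G_1$. Lemmas~\ref{lem:semidirect}(1) and~\ref{lem:W} show that $G_1$ is bi-orderable.

In $M_0$ we have $a\cdot e_0=f(0)e_0=-e_0$. In multiplicative notation, this reads $e_0\,(ae_0a^{-1})=1$.
\end{proof}

\begin{cor} \label{cor:BO}
Bi-orderability fails to be a profinite property, even within the class of solvable groups.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:pair}, the solvable groups $G_0$ and $G_1$ are finitely generated and residually finite, and their profinite completions are isomorphic. By Lemma~\ref{lem:sign}, $G_1$ is bi-orderable and $G_0$ is not.
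\end{proof}

\begin{cor} \label{cor:GT}
Having a generalized torsion element fails to be a profinite property, even within the class of solvable groups.
\end{cor}

\begin{proof}
Use the same pair. The group $G_0$ has a generalized torsion element, while the bi-orderable group $G_1$ has none.
\end{proof}

\begin{rmk}
The examples of \cite{JK} have two features beyond those required by Corollaries~\ref{cor:BO} and~\ref{cor:GT}: the isomorphism of completions is induced by an inclusion, and the larger group is finitely presented. We claim neither feature for $G_0$ and $G_1$. On the other hand, the groups of \cite{JK} contain non-abelian free subgroups, so they do not give the statements for solvable groups.
\end{rmk}

\section{Bi-orderable fiber products} \label{sec:fiber}

We close with the fiber product theorem on which \cite{JK} is based. Its order is the one found by Jang and Kim. The only change is a choice of basis and splitting that makes their Reidemeister--Schreier and conjugation computations unnecessary.

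We use the classical Magnus order; see \cite[Section 3.2]{CR}. Let $Y$ be a totally ordered set, and expand elements of the free group $F(Y)$ as non-commutative power series via $y\mapsto1+y$. The expansion of an element $w\neq1$ has finitely many monomials of least positive degree. Call $w$ positive if the lexicographically first of them has a positive coefficient. The positive elements form a conjugation-invariant positive cone. This cone is defined from the order on $Y$ alone, so every order-preserving permutation of $Y$ preserves it.

\begin{thm}[{\cite[Theorem 1.2]{JK}}]
Let $G$ be a left-orderable group and $\pi_2\colon F_n\to G$ an epimorphism from the free group of rank $n$. Let $\pi_1\colon F_n*G\to G$ restrict to $\pi_2$ on $F_n$ and to the identity on $G$. Then
\[
P=\{(\gamma,w)\in(F_n*G)\times F_n : \pi_1(\gamma)=\pi_2(w)\}
\]
is bi-orderable.
\end{thm}

\begin{proof}
Let $s_1,\dots,s_n$ be a basis of $F_n$, and put $y_j=s_j\pi_2(s_j)^{-1}$. This substitution is invertible, so $F_n*G=F(y_1,\dots,y_n)*G$, and $\pi_1$ kills each $y_j$. Let $G$ act on $Y=G\times\{1,\dots,n\}$ by left multiplication in the first coordinate. The assignments $(g,j)\mapsto gy_jg^{-1}$ and $y_j\mapsto(1,j)$, extended by the identity on $G$, are mutually inverse isomorphisms between $F(Y)\rtimes G$ and $F_n*G$. Under this identification, $\pi_1$ is the projection to $G$. Therefore
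\[
P=\{(k\,\pi_2(w),w) : k\in F(Y),\ w\in F_n\}\cong F(Y)\rtimes F_n,
\]
where $w$ acts by permuting $Y$ as $\pi_2(w)$ does. A left order on $G$ gives a $G$-invariant lexicographic order on $Y$. The associated Magnus cone of $F(Y)$ is then invariant under conjugation by $P$. Since $F_n$ is bi-orderable, Lemma~\ref{lem:semidirect}(1) applies.
\end{proof}

\end{document}
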